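\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{The minimum degree question for the Maker--Breaker domination game, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Maker--Breaker domination game, Dominator and Staller take turns claiming vertices of a graph, and Dominator wins if his vertices form a dominating set. F\"uhrer, Grasegger, Hametner and Roche-Newton asked for the least order $\beta(d)$ of a graph of minimum degree $d$ on which Dominator loses as the first player. It is known that $2^{d+1}+2\leq \beta(d)\leq 2^{d+1}+2d$. We show that $\beta(d)=2^{d+1}+2d-O(1)$. To do so, we prove a strengthening of the Erd\H{o}s--Selfridge theorem in which winning sets with many vertices of small degree are counted at a discount.
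\end{abstract}

\section{Introduction}

Let $\cH$ be a finite family of subsets of a finite set of \emph{vertices}. In the \emph{Maker--Breaker game} on $\cH$, two players take turns claiming a vertex that has not been claimed before. Maker wins if she claims all vertices of some member of $\cH$, and Breaker wins otherwise. The \emph{Maker--Breaker domination game} on a graph $G$, introduced by Duch\^ene, Gledel, Parreau and Renault \cite{DGPR}, is the case in which $\cH$ consists of the closed neighborhoods of $G$. Here Breaker is called Dominator, because he wins exactly if his vertices dominate $G$, and Maker is called Staller. The basic tool for such games is the following theorem of Erd\H{o}s and Selfridge \cite{ES}.

\begin{theorem}\label{thm:ES}
If $\sum_{f\in\cH}2^{-|f|}<1$, then Breaker wins on $\cH$ as the first player. If this sum is less than $1/2$, then he also wins as the second player.
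\end{theorem}

As observed in \cite{DGPR}, it follows that Dominator wins as the first player on every graph with minimum degree $d$ and fewer than $2^{d+1}$ vertices. F\"uhrer, Grasegger, Hametner and Roche-Newton \cite{FGHR} asked where the true threshold lies.

\begin{problem}\label{prob:beta}
Determine the least order $\beta(d)$ of a graph of minimum degree $d$ on which Staller wins when Dominator starts.
\end{problem}

A construction of Gledel, presented in \cite{FGHR}, shows that $\beta(d)\leq 2^{d+1}+2d$. Start with $d$ disjoint pairs of vertices, and for each of their $2^d$ transversals add a pair of new vertices whose neighborhood is that transversal. Staller wins by securing one vertex from every pair. In the other direction, the bound $\beta(d)\geq 2^{d+1}+1$ is implicit in work of Bagan, Duch\^ene, Gledel, Lehtil\"a and Parreau \cite{BDGLP}, and the strongest general bound to date is $\beta(d)\geq 2^{d+1}+2$ for $d\geq 1$, proved in \cite{FGHR}. The same paper shows, with a long computer search, that Gledel's construction is optimal for $d\leq 3$. We prove that it is optimal up to an additive constant for every $d$.

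\begin{theorem}\label{thm:main}
For every positive integer $d$, we have $\beta(d)\geq 2^{d+1}+2d-2^{22}$. Consequently, $\beta(d)=2^{d+1}+2d-O(1)$.
\end{theorem}

Thus Theorem~\ref{thm:main} identifies the second term of $\beta(d)$. It does not give the exact value, and we have not tried to optimize the constant. If $\beta'(d)$ denotes the corresponding quantity for the game that Staller starts, then $\beta'(d+1)=\beta(d)+1$ by \cite{FGHR}, so we also obtain $\beta'(d)=2^d+2d-O(1)$.

For the graphs that we have to consider, the sum in Theorem~\ref{thm:ES} can exceed $1$. Our second result allows Breaker to win in spite of this, provided that some of the winning sets have large parts that meet few other winning sets. No assumption is made on the degrees of the remaining vertices.

\begin{theorem}\label{thm:discount}
Let $\cH$ be a finite family of sets with at least $r$ elements each, and let $e_1,\ldots,e_m\in\cH$ have exactly $r$ elements. For each $i\in[m]$, let $Y_i\subset e_i$, let $\cF_i$ be the family of those members of $\cH$ that meet $Y_i$, and let $L_i\geq 4$ be an integer such that
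\[
|\cF_i|\leq 2^{L_i}\qquad\text{and}\qquad |Y_i|\geq 300L_i^2.
\]
If the families $\cF_1,\ldots,\cF_m$ are pairwise disjoint and
\[
\sum_{f\in\cH}2^{-|f|}<1+\frac{m}{40}\,2^{-r},
\]
then Breaker wins on $\cH$ as the first player.
\end{theorem}

\section{Preliminaries}

\subsection{Main idea of the proofs}

We prove Theorem~\ref{thm:discount} in Section~\ref{sec:discount} and deduce Theorem~\ref{thm:main} from it in Section~\ref{sec:main}.

As in the proof of Erd\H{o}s and Selfridge, Breaker will play greedily with respect to a potential. In our potential, the sets $e_i$ start out with less than their usual weight, and the difference has to be repaid before Maker completes one of them. The repayment comes from one of two sources.
\begin{enumerate}
\item Suppose that Maker claims a vertex, and that almost all the weight through this vertex also passes through one other unclaimed vertex. Then the potential drops noticeably within two rounds.
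\item If Maker avoids such moves in $Y_i$, then the distribution of weight on $\cF_i$ keeps shifting. Since $\cF_i$ is small, this makes a reserve that we have set aside for $e_i$ grow until it covers the difference.
\end{enumerate}
The reserve is held in terms of the potential that belong to unions of two winning sets. The idea of putting unions of winning sets into an Erd\H{o}s--Selfridge potential is due to Beck, see \cite{Beck}.

For Theorem~\ref{thm:main}, we consider the set $K$ of vertices of very large degree in a counterexample. These vertices hardly contribute to the sum in Theorem~\ref{thm:ES}, so $|K|$ is well below $2d$. By claiming half of $K$, Dominator then dominates every vertex that has few neighbors outside $K$. If there are only a few other vertices, he can attend to them separately, and if there are many, we find among them the sets $e_i$ for Theorem~\ref{thm:discount}.

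\subsection{Describing the state of the game}

Families are allowed to contain several copies of a set, which are regarded as different members. When Breaker starts, \emph{round} $t$ consists of his $t$-th move $x_t$ followed by Maker's $t$-th move $z_t$. A vertex is \emph{free} until it is claimed.

At any point of the game, the \emph{weight} $w(f)$ of a set $f\in\cH$ is $0$ if Breaker has claimed a vertex of $f$. Otherwise it is $2^{-j}$, where $j$ is the number of free vertices in $f$. A move of Maker doubles the weights of the sets that contain her new vertex, and she wins exactly if some set reaches weight $1$. For $\cA\subset\cH$, we write $w(\cA)$ for the total weight of the members of $\cA$. For vertices $v_1,\ldots,v_j$, we write $\mu(v_1,\ldots,v_j)$ for the total weight of the members of $\cH$ that contain all of them.

We call a move $z$ of Maker \emph{narrow} if, just before it is made, there is a free vertex $u\neq z$ such that
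\[
\mu(z,u)\geq \frac78\,\mu(z).
\]

\section{Proof of Theorem~\ref{thm:discount}}\label{sec:discount}

Throughout this section, let $\eta=1/40$ and $\gamma_i=1-1/L_i$. Note that $e_i\in\cF_i$ for every $i$. Since the families $\cF_i$ are pairwise disjoint, so are the sets $Y_i$.

\subsection{The strategy}

At the start, every index $i\in[m]$ is \emph{discounted}. An index loses its discount when Breaker claims a vertex of $e_i$ or when one of the two rules below applies, and it never regains it. While $i$ is discounted we have $w(e_i)>0$, so we can define a probability distribution $q_i$ on $\cF_i$ by
\[
q_i(f)=\frac{w(f)^{\gamma_i}}{\sum_{g\in\cF_i}w(g)^{\gamma_i}}.
\]
For a vertex $v$, let $s_i(v)=q_i(\{f\in\cF_i: v\in f\})$. If $v\notin e_i$, then $s_i(v)<1$.

For each discounted index $i$ we also maintain a positive number $A_i$, the \emph{reserve}, which is initially $\eta$. When a vertex $v$ is claimed, the reserve is updated as follows, where $s_i(v)$ is evaluated just before the move.
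\begin{itemize}
\item If Breaker claims $v\notin e_i$, then $A_i$ is multiplied by $1-s_i(v)$.
\item If Maker claims $v\notin e_i$, then $A_i$ is multiplied by $1+s_i(v)$.
\item If Maker claims $v\in e_i$, then $A_i$ does not change.
\end{itemize}

The potential $\Psi$ is the total value of the following \emph{terms}, each of which has a set of vertices as its \emph{support}.
\begin{itemize}
\item Every $f\in\cH$ has a \emph{main term} with support $f$. Its value is $(1-2\eta)w(f)$ if $f=e_i$ for a discounted index $i$, and $w(f)$ otherwise.
\item Every discounted index $i$ has, for each $f\in\cF_i$, a \emph{reserve term} with support $e_i\cup f$ and value $A_i\,q_i(f)\,w(e_i)$.
\end{itemize}
The reserve terms of $i$ add up to $A_iw(e_i)$, so the initial potential is
\begin{equation}\label{eq:initial}
\Psi_0=\sum_{f\in\cH}2^{-|f|}-\eta m2^{-r}<1.
\end{equation}
The \emph{danger} $W(v)$ of a free vertex $v$ is the total value of the terms whose support contains $v$.

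\begin{claim}\label{claim:moves}
If Breaker claims $v$, then the terms whose support contains $v$ vanish, and all other terms keep their values. If Maker claims $v$, then $\Psi$ increases by $W(v)$.
\end{claim}

\begin{proof}
For the main terms, both statements follow from the definition of $w$. Consider the reserve terms of a discounted index $i$. If $v\in e_i$, then all their supports contain $v$. They disappear if Breaker claims $v$, and their sum doubles if Maker does.

Suppose that $v\notin e_i$. If Breaker claims $v$, then $q_i(f)$ becomes $0$ for $f\ni v$ and is divided by $1-s_i(v)$ for all other $f$, and this division is cancelled by the change of $A_i$. If Maker claims $v$, then the sum of the reserve terms grows by $A_is_i(v)w(e_i)$, which is the total value of those among them whose support contains $v$.
\end{proof}

Breaker always claims a free vertex of maximum danger. At the end of round $t$, after the reserves have been updated, we apply two rules.
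\begin{itemize}
\item[(R1)] Every discounted index $i$ with $A_i\geq 2\eta$ loses its discount.
\item[(R2)] If $z_t$ was narrow and lies in $Y_i$ for a discounted index $i$, then $i$ loses its discount.
\end{itemize}
Breaker's moves do not increase any reserve. By (R1), we therefore have $A_i<2\eta$ for every discounted index $i$ whenever Maker is about to move. When $i$ loses its discount through one of the rules, $\Psi$ changes by
\begin{equation}\label{eq:cost}
(2\eta-A_i)\,w(e_i).
\end{equation}
In particular, (R1) never increases $\Psi$.

Let $M_t$ be the danger of $x_t$ just before it is claimed, let $m_t$ be the danger of $z_t$ just before it is claimed, and let $g_t=M_t-m_t$. By Claim~\ref{claim:moves} and the choice of $x_t$, we have $g_t\geq 0$, and the two moves of round $t$ together decrease $\Psi$ by $g_t$.

\subsection{Narrow moves}

\begin{claim}\label{claim:narrow}
If (R2) is applied in round $t$ and both players move in round $t+1$, then this application increases $\Psi$ by at most $(g_t+g_{t+1})/2$.
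\end{claim}

\begin{proof}
Write $z=z_t$, $x=x_{t+1}$ and $z'=z_{t+1}$. Let $i$ be the index with $z\in Y_i$, and let $u$ be a vertex showing that $z$ is narrow. In this proof, $w$, $\mu$ and $W$ refer to the moment just before Maker claims $z$. Put $a=\mu(z)$, so that $w(e_i)\leq a$. Claiming $z$ doubles the weight of $e_i$, so by \eqref{eq:cost}, rule (R2) increases $\Psi$ by at most $4\eta a$. It is therefore enough to show that $g_t+g_{t+1}\geq 8\eta a$.

Every set that contains $z$ belongs to $\cF_i$, and hence to no $\cF_j$ with $j\neq i$. Thus the terms whose support contains $z$ are exactly the main terms of the sets containing $z$ and the reserve terms of $i$. Claiming $z$ changes no other term and no reserve, so (R1) is not applied in round $t$. Moreover, $m_t=a-(2\eta-A_i)w(e_i)\leq a$, which gives
\begin{equation}\label{eq:first-gain}
g_t\geq M_t-a.
\end{equation}

For a free vertex $v\neq z$, let $W_0(v)$ be the total value of the terms whose support contains $v$ but not $z$. The main terms of the sets containing both $z$ and $v$ have total value at least $\mu(z,v)-2\eta a$. Since $W(v)\leq M_t$, it follows that
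\begin{equation}\label{eq:old-danger}
W_0(v)+\mu(z,v)\leq M_t+2\eta a.
\end{equation}
At the start of round $t+1$, the index $i$ is no longer discounted, and the danger of $v$ is exactly $W_0(v)+2\mu(z,v)$. As $u$ is still free, we have $M_{t+1}\geq 2\mu(z,u)\geq 7a/4$. On the other hand, \eqref{eq:old-danger} gives
\[
M_{t+1}\leq M_t+2\eta a+\mu(z,x).
\]
Once Breaker has claimed $x$, the sets containing $x$ have weight $0$. Using \eqref{eq:old-danger} again, we obtain
\[
m_{t+1}\leq W_0(z')+2\bigl(\mu(z,z')-\mu(z,x,z')\bigr)\leq M_t+2\eta a+\mu(z,z')-\mu(z,x,z').
\]
By inclusion--exclusion, $\mu(z,x)+\mu(z,z')-\mu(z,x,z')\leq a$. Adding the last two displayed bounds therefore yields $M_{t+1}+m_{t+1}\leq 2M_t+(1+4\eta)a$, and so
\[
g_{t+1}=2M_{t+1}-(M_{t+1}+m_{t+1})\geq \Bigl(\frac52-4\eta\Bigr)a-2M_t.
\]
Together with \eqref{eq:first-gain} and $g_{t+1}\geq 0$, this shows that
\[
2(g_t+g_{t+1})\geq 2g_t+g_{t+1}\geq\Bigl(\frac12-4\eta\Bigr)a=16\eta a.\qedhere
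\]
\end{proof}

\subsection{Discounted sets}

The aim of this subsection is to prove the following lemma.

\begin{lemma}\label{lemma:not-completed}
Maker never claims the last free vertex of $e_i$ while $i$ is discounted.
\end{lemma}

Suppose that she does. We fix $i$, drop it from the notation, and consider only the moves up to and including the one that completes $e$. The index is discounted during all these moves, so Breaker claims no vertex of $e$. The last move does not change the reserve, so $A<2\eta$ at the end.

Define the \emph{size} $\sigma$ of a move $v$ of either player to be $s(v)$ if $v\notin e$ and $1-s(v)$ if $v\in e$, where $s(v)$ is evaluated just before the move.

\begin{claim}\label{claim:total-size}
The sizes of all moves add up to at most $4L^2$.
\end{claim}

\begin{proof}
Let $\lambda=1+1/(2L)$, so that $1-\lambda\gamma\geq 1/(2L)$. Put
\[
P=\sum_{f\in\cF}\Bigl(\frac{w(f)}{w(e)}\Bigr)^{\gamma}\qquad\text{and}\qquad Q=\ln A-\lambda\ln P.
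\]
We check that a move of size $\sigma$ increases $Q$ by at least $\sigma/(4L)$.
\begin{itemize}
\item A move of Breaker multiplies both $A$ and $P$ by $1-\sigma$. It increases $Q$ by $-(\lambda-1)\ln(1-\sigma)\geq\sigma/(2L)$.
\item A move of Maker outside $e$ multiplies $A$ by $1+\sigma$ and $P$ by $1+(2^\gamma-1)\sigma$. The latter factor is at most $(1+\sigma)^\gamma$ by concavity. Hence $Q$ increases by at least $(1-\lambda\gamma)\ln(1+\sigma)\geq\sigma/(4L)$.
\item A move of Maker inside $e$ leaves $A$ unchanged and multiplies $P$ by $1-(1-2^{-\gamma})\sigma$. Since $\gamma\geq 1/2$, it increases $Q$ by at least $(1-2^{-\gamma})\sigma\geq\sigma/4$.
\end{itemize}
At the start, $A=\eta$ and $P\leq|\cF|\leq 2^L$, because no member of $\cF$ is smaller than $e$. At the end, $A<2\eta$ and $P\geq 1$, because $e\in\cF$. The total increase of $Q$ is thus at most
\[
\ln 2+\lambda L\ln 2=\Bigl(L+\frac32\Bigr)\ln 2\leq L,
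\]
where we used that $L\geq 4$. The claim follows.
\end{proof}

\begin{claim}\label{claim:variation}
For every $\cA\subset\cF$, a move of size $\sigma$ changes $q(\cA)$ by at most $\sigma$.
\end{claim}

\begin{proof}
In each of the three cases above, the new distribution arises from the old one by multiplying the probabilities in a subfamily of measure $\sigma$ by a common factor $\rho$ and normalizing. Here $\rho$ is $0$, $2^\gamma$ or $2^{-\gamma}$, respectively. The new measure of this subfamily is $\sigma'=\rho\sigma/(1-\sigma+\rho\sigma)$, which lies between $0$ and $2\sigma$. The total variation distance between the two distributions is $|\sigma'-\sigma|\leq\sigma$.
\end{proof}

Let $y_1,\ldots,y_k$ be the vertices of $Y$ in the order in which Maker claims them. For $j<k$, let $S_j$ be the total size of the moves from $y_j$ to $y_{j+1}$, both included.

\begin{claim}\label{claim:interval}
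For every $j<k$, we have $S_j\geq 1/32$.
\end{claim}

\begin{proof}
Consider the moment just before Maker claims $y_j$. This move is not narrow, as otherwise (R2) would end the discount before $y_{j+1}$ is claimed. Since $y_{j+1}$ is free, we have
\[
\mu(y_j,y_{j+1})<\frac78\,\mu(y_j)\leq\frac78\,w(\cF).
\]
The family $\cA$ of those members of $\cF$ that miss $y_j$ or $y_{j+1}$ therefore has weight at least $w(\cF)/8$. The function $x\mapsto x^\gamma$ is subadditive and concave, so
\[
\sum_{f\in\cA}w(f)^\gamma\geq w(\cA)^\gamma\geq\frac{w(\cF)^\gamma}{8}
\quad\text{and}\quad
\sum_{f\in\cF}w(f)^\gamma\leq|\cF|^{1-\gamma}w(\cF)^\gamma\leq 2w(\cF)^\gamma.
\]
It follows that $q(\cA)\geq 1/16$.

The measure of the sets that miss $y_j$ is the size of the move $y_j$, which is at most $S_j$. Just before $y_{j+1}$ is claimed, the measure of the sets that miss $y_{j+1}$ equals the size of that move. By Claim~\ref{claim:variation}, their measure at the present moment is at most $S_j$ as well. Hence $q(\cA)\leq 2S_j$.
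\end{proof}

No move is counted in more than two of the sums $S_j$. Claims~\ref{claim:total-size} and~\ref{claim:interval} now give $(k-1)/32\leq 8L^2$, that is, $k\leq 256L^2+1$. This contradicts $|Y|\geq 300L^2$ and proves Lemma~\ref{lemma:not-completed}.

\subsection{Bounding the potential}

Suppose that Maker first completes a set $f\in\cH$ in round $T$. Let $\Psi_T$ be the potential just after her move, before the two rules are applied. By Lemma~\ref{lemma:not-completed}, $f$ is not the set $e_i$ of a discounted index $i$. Its main term therefore has value $1$, and since all terms are non-negative, $\Psi_T\geq 1$. On the other hand, Claim~\ref{claim:narrow} and \eqref{eq:initial} give
\[
\Psi_T\leq\Psi_0-\sum_{t=1}^{T}g_t+\sum_{t=1}^{T-1}\frac{g_t+g_{t+1}}{2}\leq\Psi_0<1.
\]
This contradiction proves Theorem~\ref{thm:discount}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

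For $d\leq 2^{21}$, the bound follows from $\beta(d)\geq 2^{d+1}$. Let $d>2^{21}$, and assume for a contradiction that Dominator loses as the first player on a graph $G$ of minimum degree $d$ and order
\[
n\leq 2^{d+1}+2d-2^{22}.
\]
Let $K$ be the set of vertices of degree at least $d^3$, and let $H=G-K$. Degrees always refer to $G$, and distances always refer to $H$.

\subsection{Simplifications}

\begin{lemma}\label{lemma:degrees}
Fewer than $4d$ vertices have degree greater than $d$, and $|K|\leq 2d-2^{22}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ES}, we have $\sum_{v}2^{-\deg(v)-1}\geq 1$. If $4d$ vertices had degree greater than $d$, this sum would be at most $(n-2d)2^{-d-1}<1$. This proves the first statement, and in particular $|K|<4d$. If $|K|>2d-2^{22}$, then $H$ has at most $2^{d+1}-1$ vertices, and the sum is at most $1-2^{-d-1}+4d\cdot 2^{-d^3}<1$.
\end{proof}

For $v\in V(H)$, let $k(v)=|N_H[v]|$. We have $k(v)\leq d^3$, so a ball of radius $\rho$ contains at most $d^{3\rho}$ vertices. We say that $v\in V(H)$ is \emph{large} if $k(v)\geq 2^{21}$, and we write $U$ for the set of large vertices. A \emph{peak} is a large vertex $v$ such that $k(u)\leq k(v)^2$ for all $u\in N_H[v]$.

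\subsection{Bounding the number of large vertices}

\begin{claim}\label{claim:peaks}
There are no $80d$ peaks of degree $d$ whose pairwise distances are at least $5$.
\end{claim}

\begin{proof}
Suppose that $v_1,\ldots,v_m$ are such peaks, where $m=80d$. Let $Y_i=N_H[v_i]$ and $Y=Y_1\cup\dots\cup Y_m$, so that $|Y|\leq 80d(d+1)$. Define a family $\cH=(f_v)_{v\in V(G)}$ by
\[
f_v=
\begin{cases}
N_G[v]\setminus Y & \text{if } v\in K,\\
N_G[v] & \text{if } v\notin K.
\end{cases}
\]
We verify the assumptions of Theorem~\ref{thm:discount} with $r=d+1$ and $e_i=f_{v_i}$. Every member of $\cH$ has at least $r$ elements, since $d^3-80d(d+1)\geq d$, and each $e_i$ has exactly $r$.

The set $f_v$ meets $Y_i$ if and only if $v$ is a vertex of $H$ at distance at most $2$ from $v_i$. Hence the families $\cF_i$ are pairwise disjoint. Since $v_i$ is a peak, we also have
\[
|\cF_i|\leq\sum_{u\in Y_i}k(u)\leq k(v_i)^3.
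\]
Let $L_i=\lceil 3\log_2k(v_i)\rceil$. The inequality $2^x\geq 300(3x+1)^2$ holds for all real $x\geq 21$, so $|Y_i|=k(v_i)\geq 300L_i^2$. Finally,
\[
\sum_{f\in\cH}2^{-|f|}\leq n2^{-r}<1+2d\cdot 2^{-r}=1+\frac{m}{40}\,2^{-r}.
\]
By Theorem~\ref{thm:discount}, Dominator can claim a vertex in every set $f_v$ as the first player. As $f_v\subset N_G[v]$, he wins on $G$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:few}
We have $|U\cup K|<2^{d/2-1}$.
\end{lemma}

\begin{proof}
Take a maximal set of peaks of degree $d$ with pairwise distances at least $5$, and add to it all vertices of $H$ of degree greater than $d$. By Claim~\ref{claim:peaks} and Lemma~\ref{lemma:degrees}, the resulting set $Z$ has fewer than $84d$ elements. Every peak is within distance $4$ of $Z$.

Let $x=\log_2d$, so that $x>21$. A large vertex $v$ that is not a peak has a neighbor $u$ in $H$ with $k(u)>k(v)^2$, and $u$ is large as well. After $j$ such steps, we are at a vertex $u$ with $2^{21\cdot 2^j}\leq k(u)\leq d^3$, which forces $j\leq x$. Thus every large vertex is within distance $x$ of a peak, and hence within distance $x+4$ of $Z$. It follows that
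\[
|U\cup K|\leq 84d\cdot d^{3(x+4)}+2d\leq 2^{3x^2+13x+7}<2^{d/2-1},
\]
where the last inequality holds because $d=2^x$ and $x>21$.
\end{proof}

\subsection{Playing on two boards}

We split the vertices of $G$ into the two boards $K$ and $V(H)$. For each $v\in U\cup K$, one of the sets $N_G[v]\cap K$ and $N_G[v]\setminus K$ has at least $d/2$ elements, and we declare it a winning set of the board that contains it. By Lemma~\ref{lemma:few}, the sum in Theorem~\ref{thm:ES} is less than $1/2$ on each board. So on each board, Dominator has a strategy as the second player that claims a vertex in every winning set.

Dominator answers each move of Staller on the board where it was made, following his strategy for that board. On his first move, and whenever the board in question is exhausted, he claims an arbitrary vertex. As usual, such extra vertices do him no harm: if a strategy asks for a vertex that he already owns, he claims any free vertex of the same board instead. In this way he dominates $U\cup K$.

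Every move of Staller in $K$ is followed by a move of Dominator in $K$, unless $K$ is exhausted. By Lemma~\ref{lemma:degrees}, Staller therefore ends up with at most $\lceil|K|/2\rceil\leq d-2^{21}$ vertices of $K$. But every vertex $v\notin U\cup K$ has at least
\[
d+1-k(v)>d-2^{21}
\]
neighbors in $K$, so one of them belongs to Dominator. Hence Dominator wins on $G$, and this contradiction completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks and open problems}

The constant in Theorem~\ref{thm:main} arises because Theorem~\ref{thm:discount} gives no discount for a vertex with only a bounded number of neighbors outside $K$. We handled those vertices by keeping Staller's share of $K$ below $d$ by a correspondingly large constant. Removing this loss seems to require an understanding of the last few rounds of games in which Theorem~\ref{thm:ES} is tight. What remains of Problem~\ref{prob:beta} is the following question, whose answer is positive for $d\leq 3$ by \cite{FGHR}.

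\begin{question}
Is $\beta(d)=2^{d+1}+2d$ for every $d$?
\end{question}

With respect to Theorem~\ref{thm:discount}, the size of $Y_i$ has to grow at least linearly in $L_i$. To see this, let $\cH$ consist of the vertex sets of the root-to-leaf paths in two disjoint complete binary trees with $r>L$ levels each. The sum in Theorem~\ref{thm:ES} equals $1$, and Maker wins as the second player by walking down a tree in which Breaker did not start. Yet the last $L+1$ vertices of any path meet only $2^L$ members of $\cH$. Our proof needs $|Y_i|$ to be quadratic in $L_i$, which leaves a gap.

\begin{question}
Are there constants $C,c>0$ such that Theorem~\ref{thm:discount} remains true with $CL_i$ in place of $300L_i^2$ and $c$ in place of $1/40$?
\end{question}

\end{document}
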